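\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tN}{\widetilde N}

\title[Projective degrees of the generalized Verschiebung]{Polynomiality of All Projective Degrees of the Generalized Verschiebung}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
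Frobenius pullback defines a rational map $V$ between moduli spaces of rank $n$ bundles with trivial determinant on curves in characteristic $p$.
For $n=2$, odd $p$ and a general curve, Zhang proved that the generic degree of $V$ is a polynomial in $p$.
Up to a constant, this is the last of the projective degrees of $V$, and we prove polynomiality for all of them.
In rank 2 we give a closed formula, valid for every curve and every prime.
In higher rank the result holds for a general curve and all large $p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective connected curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$, with relative Frobenius $F:X\to X'$.
Fix $n\geq 2$, and let $M$ and $M'$ be the moduli spaces of semistable rank $n$ bundles with trivial determinant on $X$ and $X'$.
They are projective of dimension $D=(n^2-1)(g-1)$, and $(\det R\Gamma)^{-1}$ defines ample classes $\Theta$ and $\Theta'$ on them.
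The \textit{generalized Verschiebung} $V:M'\dashrightarrow M$, $E\mapsto F^*E$, is dominant \cite[Theorem A.6]{Oss}; see also \cite{CS}.

Let $\Gamma\subset M'\times M$ be the closure of the graph of $V$. The \textit{projective degrees} of $V$ are
\[
\delta_i=\int_\Gamma \Theta'^{\,D-i}\,\Theta^i,\qquad 0\leq i\leq D.
\]
Thus $\delta_i$ measures the degree of the preimage of a general linear section of codimension $i$.
At the two ends, $\delta_0$ is the degree of $M'$ and $\delta_D=\delta_0\deg(V)$.

Suppose that $n=2$.
In genus 2, $V$ is given by forms of degree $p$ on $\mathbb P^3$ \cite{LP}, and its degree was found by Osserman \cite{Oss} and Lange--Pauly \cite{LanPa}.
For a general curve of any genus and odd $p$, Kondo--Wakabayashi \cite{KW} proved that $\deg(V)$ is a quasi-polynomial in $p$.
Zhang \cite[Theorem 1]{Zh} then identified it with an explicit polynomial $p^{g-1}R_g(p^2)$.
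Both rely on a count of dormant opers, which only gives the last projective degree and, as noted in \cite{PP}, only for general curves.

Our first result computes the whole sequence. Square brackets denote coefficients.

\begin{theorem}[Polynomiality in rank 2]\label{thm: two}
Let $n=2$, and let $X$ and $p$ be arbitrary.
Then $\delta_i$ is a polynomial in $p$ of degree $i$, involving only $p^i,p^{i-2},\ldots$, whose coefficients are rational and depend only on $g$ and $i$.
Explicitly, put $v_\pm=(v^{-1}\pm v)/2$ and
\begin{align*}
H&=(p+r\cosh u)(v_+-s)-(r+p\cosh u)(1-sv_+),\\
\Phi&=\frac{H^g\,\coth(pu+r\sinh u)}{(v_-\sinh u)^{2g-2}\,(v_+-\cosh u)}\sum_{\nu\geq1}v^{2\nu}e^{2\nu sv_-},
\end{align*}
expanded at $0$ first in $r$ and $s$, then in $v$, then in $u$. Then
\begin{equation}\label{eq: main}
\delta_i=p^i\delta_0-(-2)^{2-g}\,i!\,(D-i)!\;[r^{D-i}s^iv^0u^{-1}]\,\Phi ,
\end{equation}
where $\delta_0=(-1)^g2^{g-1}\frac{(3g-3)!}{(2g-2)!}B_{2g-2}$ and $B_{2g-2}$ is a Bernoulli number.
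\end{theorem}

The polynomial $\delta_D/\delta_0$ agrees with Zhang's at all odd primes, so the two coincide.
In particular, Zhang's formula holds for every curve and also for $p=2$.

\begin{example}
For $g=2$ and $i=3$, the coefficient in \eqref{eq: main} is $\frac{p^2}{3}[u^{-1}]\frac{\coth pu}{\sinh^2u}=\frac{p^3-p}{9}$, and the sequence is $1,\,p,\,p^2,\,\frac{p^3+2p}3$.
For $g=3$, we have $\delta_0=4$, and the ratios $\delta_i/\delta_0$ are
\[
1,\quad p,\quad p^2,\quad p^3,\quad \frac{2p^4+p^2}{3},\quad \frac{4p^5+5p^3+6p}{15},\quad \frac{2p^6+5p^4+38p^2}{45}.
\]
\end{example}

Our second result removes the restriction on the rank.

\begin{theorem}[Polynomiality in every rank]\label{thm: all}
Fix $n,g\geq2$.
Let $S$ be an integral scheme of finite type over $\mathbb Z$ with function field of characteristic $0$, carrying a family of smooth projective connected curves of genus $g$.
There are a dense open $S^\circ\subset S$ and polynomials $P_0,\ldots,P_D\in\Q[T]$ with $\deg P_i=i$ such that
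\[
\delta_i=P_i(p),\qquad 0\leq i\leq D,
\]
for every geometric fiber over $S^\circ$ of characteristic $p>0$.

In particular, there is $p_0=p_0(n,g)$ such that one sequence of polynomials gives the projective degrees of the general curve in all characteristics $p>p_0$, and finitely many sequences account for all curves in these characteristics.
\end{theorem}

\begin{remark}
For $n\geq3$, our proof gives no bound for $p_0$ and no closed formula.
We do not know whether small primes or special curves are true exceptions.
\end{remark}

In both proofs we extend $\Theta^i$ to a larger space, to which Frobenius pullback is a morphism.
In rank 2 this space is the stack $\cB$ of all $\mathrm{SL}_2$-bundles on $X$, and we again write $V:\cB'\to\cB$ for the pullback.
The correct extension is singled out by a degree bound along the unstable strata, which we call \textit{smallness} (Definition \ref{def: small}).

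\begin{theorem}[Reduction to the stack]\label{thm: red}
Let $n=2$ and $0\leq i\leq D$.
There is a unique small class $\sigma_i\in H^{2i}(\cB)$ which restricts to $\Theta^i$ on the semistable locus, and
\[
\delta_i=I\big(\Theta'^{\,D-i}\,V^*\sigma_i\big),
\]
where $I$ is the integral over the Hecke correspondence defined in \S\ref{subsec: taut}.
\end{theorem}

In higher rank the larger space is a moduli space of connections.
The main point there is that, for large $p$, a limit of spaces of connections on stable bundles contains no complete curve of positive $\Theta$-degree (Lemma \ref{lm: curves}). This rules out excess intersection.

\subsubsection*{Cohomological background}
In rank 2 we use the stratification and Mumford's relations from \cite{AB}, and the intersection numbers of Thaddeus \cite{Tha}; see also \cite{Zag}.
Smallness is modeled on the degree axiom for the stable envelopes of Maulik--Okounkov \cite{MO}.
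The description of Frobenius-destabilized bundles by Quot schemes follows \cite{LanPa,JP}.
That Frobenius rescales tautological classes is used by de Cataldo--Maulik--Shen--Zhang in \cite{dCMSZ}.
Lemma \ref{lm: form} is a version of the known fact that connections form a twisted cotangent bundle of the moduli of bundles \cite{Fal}.
Lemma \ref{lm: closed} is a parabolic case of Simpson's closedness conjecture \cite{Sim2}, which is treated on unpunctured curves in \cite{DS,Hu}.

\subsubsection*{Conventions}
Cohomology has $\overline{\Q}_\ell$-coefficients with $\ell\neq p$ and Tate twists trivialized; over $\mathbb C$ we also use singular cohomology.
Our stacks of stable objects are $\mu_n$-gerbes over their moduli spaces and have the same cohomology.
We therefore use universal bundles freely, and replace a line bundle by a power when it has to descend.

\subsubsection*{Outline}
Theorem \ref{thm: red} is proved in \S\ref{sec: red}.
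In \S\ref{sec: two} we compute $\sigma_i$ and deduce Theorem \ref{thm: two}.
Theorem \ref{thm: all} is proved in \S\ref{sec: all}, which is independent of the other sections.

\section{Proof of Theorem \ref{thm: red}}\label{sec: red}

In this section and the next, $n=2$. Fix a point $x\in X$.
We set up the cohomology in \S\ref{subsec: taut}, and deduce the theorem from two dimension bounds in \S\ref{subsec: dim}.

\subsection{Tautological classes}\label{subsec: taut}\;

Let $\cE$ be the universal bundle on $X\times\cB$, and let $\pi$ denote projection along $X$. Define $\alpha,\beta,\gamma$ by
\[
\alpha=\pi_*c_2(\cE),\qquad \beta=-c_2(\cE_x),\qquad \pi_*\big(c_2(\cE)^2\big)=-2\alpha\beta-8\gamma .
\]
By Grothendieck--Riemann--Roch, $\alpha$ is the class of $\Theta$.
We use the same letters on $\cB'$. As $F$ has degree $p$,
\begin{equation}\label{eq: scale}
V^*\alpha=p\alpha,\qquad V^*\beta=\beta,\qquad V^*\gamma=p\gamma .
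\end{equation}

For $d\geq1$, let $\cS_d\subset\cB$ be the Harder--Narasimhan stratum of bundles with a line subbundle $L$ of degree $d$.
It is smooth of codimension
\[
\kappa_d=g-1+2d,
\]
with normal space $H^1(L^{-2})$.
The map $\Pic^d(X)\times B\mathbb G_m\to\cS_d$, $L\mapsto L\oplus L^{-1}$, identifies $H^*(\cS_d)$ with $H^*(\Pic^d(X))[t]$, where $t=-c_1(L_x)$.
The Euler class of the normal bundle is $(2t)^{\kappa_d}$ plus terms of lower degree in $t$.

Write $c_1(L)=d\,[x]+\zeta-t$, where $\zeta^2=-2\theta\,[x]$ and $\theta$ is the theta class of $\Pic^d(X)$.
Then $c_2(\cE)$ restricts to $(2\theta+2dt)[x]+2t\zeta-t^2$, so that on $\cS_d$
\begin{equation}\label{eq: restr}
\alpha=2\theta+2dt,\qquad\beta=t^2,\qquad\gamma=t^2\theta .
\end{equation}
If $d$ is regarded as an indeterminate, the restricted K\"unneth components of $c_2(\cE)$ generate a free graded-commutative algebra.
Hence a polynomial in these components is determined by its restrictions to the strata.
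We use \eqref{eq: restr} to view $\Q[\alpha,\beta,\gamma]$ as a subring of $\Q[d,t,\theta]/(\theta^{g+1})$.
Then \eqref{eq: scale} is the substitution $(d,\theta)\mapsto(pd,p\theta)$.

\begin{definition}\label{def: small}
A class in $H^*(\cB)$ is small if, for every $d\geq 1$, its restriction to $\cS_d$ has degree less than $\kappa_d$ in $t$.
\end{definition}

Let $N$ be the moduli space of pairs $(E,\lambda)$, where $E\in\cB$ is semistable and $\lambda\subset E_x$ is a line lying in no line subbundle of degree $0$.
The Hecke modification along $\lambda$ makes $N$ a $\mathbb P^1$-bundle over the moduli space $N_1$ of stable bundles with determinant $\mathcal O(x)$.
In particular, $N$ is smooth and projective.
The class $\xi=-c_1(\lambda)$ has degree $1$ on the general fiber of $N\to M$ and degree $-1$ on the fibers of $N\to N_1$.
For $y\in H^*(\cB)$ we put $I(y)=\int_Ny\,\xi$, and likewise for $X'$.

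\begin{lemma}\label{lm: int}
Let $\phi,b,w$ be power series in $t$ over a field of characteristic $0$, with $\phi,b$ even, $w$ odd, and $b(0)=2w'(0)\neq0$.
Then $\phi\, e^{b\theta+2dw}$ is a power series in $\alpha,\beta,\gamma$, and
\[
I\big(\phi\,e^{b\theta+2dw}\big)=\frac{(-1)^g}{2}\Res_{t=0}\frac{\phi\,b^g\coth w}{(2t)^{2g-2}}\,dt .
\]
\end{lemma}
\begin{proof}
The modified bundle has $c_1=[x]$ and $c_2=c_2(\cE)+\xi[x]$.
So Newstead's three classes on $N_1$ pull back to $2(\alpha+\xi)$, $4\beta$ and $-8\gamma$.
In these terms, Thaddeus' formula \cite{Tha} reads
\[
\int_{N_1}\beta^je^{a(\alpha+\xi)+c\gamma}=-\frac{(-1)^g}{2}\Res_{t=0}\frac{t^{2j}(2a+ct^2)^g}{(2t)^{2g-2}\sinh at}\,dt .
\]
It holds in characteristic $p$, since these are Chern numbers and $X$ and $N_1$ lift to characteristic $0$.
As $\xi^2=\beta$, the pushforward of $\xi e^{-a\xi}$ to $N_1$ is $-\cosh(a\sqrt\beta)$.
This proves the lemma for $\beta^je^{a\alpha+c\gamma}$, as an identity of polynomials in $a$ and $c$.
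Now substitute the even series $a=w/t$ and $c=(b-2a)/t^2$.
\end{proof}

\subsection{Two dimension bounds}\label{subsec: dim}\;

Embed $M$ in a projective space $\mathbb P$ by a multiple of $\Theta$, and regard $\Theta$ as a rational class on $\mathbb P$.
Let $\cG\subset\cB\times\mathbb P$ be the closure of the graph of $\cB^{ss}\to M$.

\begin{lemma}\label{lm: fiber}
The fibers of $\cG\to\cB$ over $\cS_d$ have dimension at most $\kappa_d-1$.
\end{lemma}
\begin{proof}
Let $E_0\in\cS_d$, with destabilizing subbundle $L_0$.
A point of the fiber is the limit in $M$ of a generically semistable family over a discrete valuation ring, with special fiber $E_0$.
By Langton \cite{Lan}, the limit is reached after finitely many elementary modifications along destabilizing quotients.
Each step replaces a special fiber $E_j$, destabilized by $L_j$, with an extension
\[
0\to L_j^{-1}\to E_{j+1}\to L_j\to0 .
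\]
If $E_{j+1}$ is unstable, then $L_{j+1}$ has positive degree, so it injects into $L_j$.
Thus the limit is a nonsplit extension of $L_0(-Z)$ by its inverse, where $Z$ is an effective divisor of some degree $m<d$.
These extensions depend on $m+\kappa_{d-m}-1\leq\kappa_d-1$ parameters.
\end{proof}

\begin{lemma}\label{lm: strata}
The locus $V^{-1}(\cS_d)\cap\cB'^{ss}$ has codimension at least $\kappa_d$ in $\cB'$.
\end{lemma}
\begin{proof}
For $E$ in this locus, the quotient $F^*E\to L^{-1}$ is adjoint to a map $E\to F_*(L^{-1})$.
This map is injective. Otherwise its image would be a line bundle of degree $\geq0$, whose pullback maps nontrivially to $L^{-1}$.
Let $Q$ be the projective scheme of pairs $(L,E)$, where $L\in\Pic^d(X)$ and $E\subset F_*(L^{-1})$ has rank 2 and trivial determinant.
It suffices to show that $\dim Q\leq D-\kappa_d=2g-2-2d$.

The Wronskian $y_1\,dy_2-y_2\,dy_1$ of a local basis of $E$ defines a section of $L^{-2}\otimes\omega_X$, up to a scalar.
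It is nonzero because $y_1/y_2$ is not a $p$-th power.
Its divisor $W$ has degree $2g-2-2d$ and determines $L$ up to finitely many choices.

Fix $W$ and $L$, and let $Q_W\subset Q$ be the corresponding closed subset.
At a point outside $W$ with local coordinate $z$, the fiber of $E$ is a plane in $k[z]/(z^p)$ mapping isomorphically onto $k[z]/(z^2)$.
Such planes form an affine space, so the plane is constant on each connected component of $Q_W$.
Hence the saturation $\overline E$ of $E$ takes finitely many values on $Q_W$.

Let $Z$ be the divisor of $\overline E/E$ on $X'$, of degree $m$.
Then $W=\overline W+F^*Z$, where $\overline W$ is the Wronskian divisor of $\overline E$.
Divisors $W$ of this form depend on at most $\deg W-pm+m$ parameters.
Given $W$ and $\overline E$, the divisor $Z$ is determined, and the subsheaves of $\overline E$ with divisor $Z$ depend on $m$ parameters.
The total is at most $\deg W-(p-2)m\leq 2g-2-2d$.
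\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: red}]
In each cohomological degree only finitely many strata matter.
Suppose that a small class vanishes on the open substack $\cB^{ss}\cup\bigcup_{e<d}\cS_e$.
On the union of this substack with $\cS_d$, it is the pushforward of some $y\in H^*(\cS_d)$.
Its restriction to $\cS_d$ is $y$ times the Euler class, so smallness forces $y=0$.
Uniqueness follows by induction on $d$.

Put $\sigma_i=\mathrm{pr}_{\cB*}([\cG]\cdot\Theta^i)$. It restricts to $\Theta^i$ on $\cB^{ss}$.
The pullback of $[\cG]$ to $\Pic^d(X)\times\mathbb P\times B\mathbb G_m$ comes from cohomology with supports in a closed subset of $\Pic^d(X)\times\mathbb P$.
By Lemma \ref{lm: fiber}, this subset has codimension at least $\dim\mathbb P-\kappa_d+1$.
Cohomology with supports vanishes below twice the codimension, and $[\cG]$ has degree $2\dim\mathbb P$.
So only powers $t^j$ with $j<\kappa_d$ occur, and $\sigma_i$ is small.

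Finally, consider the preimage of $\cG$ in $N'\times\mathbb P$.
Over the open set where $F^*E$ is semistable, it is the graph of $N'\to M'\dashrightarrow M$.
The map $N'\to\cB'$ is smooth, so Lemmas \ref{lm: fiber} and \ref{lm: strata} show that the rest has dimension less than $\dim N'$.
Hence $[\cG]$ pulls back to the class of the closure of this graph.
This closure maps onto $\Gamma$, and $\xi$ has degree $1$ on the general fiber.
The projection formula gives $I(\Theta'^{\,D-i}V^*\sigma_i)=\delta_i$.
\end{proof}

\section{Polynomiality in rank 2}\label{sec: two}

We find $\sigma_i$ by subtracting Mumford relations from $\alpha^i$. Write
\[
\langle A,B\rangle=\sum_{m=0}^gA^{g-m}B^m\frac{\theta^m}{m!}=A^ge^{B\theta/A}.
\]
A $2\times2$ matrix acts on the span of $1,\theta,\ldots,\theta^g$ through its $g$-th symmetric power; on $\langle A,B\rangle$ it acts by multiplying the column vector $(A,B)^t$.
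With a new variable $h$, put
\[
\Delta_t=h^2-t^2,\qquad R_t=\frac{h+t}{h-t},\qquad K_t=\begin{pmatrix}2h&\Delta_t\\4&2h\end{pmatrix},
\]
so that $\det K_t=4t^2$.

Let $e\geq1$, and let $\mathcal P$ be the Poincar\'e bundle on $X\times\Pic^e(X)$, normalized at $x$.
Define a linear map $J_e:\Q[h,\theta]/(\theta^{g+1})\to H^*(\cB)$ by
\[
J_e(h^l\theta^m)=\int_{\Pic^e(X)}\theta^m\,c_{2g-1+2e+l}\big(-R\pi_*(\cE\otimes\mathcal P^{-1})\big).
\]
Over $\cB^{ss}$, the argument of the Chern class is a vector bundle of rank $2g-2+2e$. Hence $J_e(y)$ vanishes on $\cB^{ss}$ for all $y$.

\begin{lemma}\label{lm: J}
The class $J_e(y)$ lies in $\Q[\alpha,\beta,\gamma]$, and, expanding at $h=\infty$,
\[
J_e(y)=[h^{-1}]\,\Delta_t^{e-1}R_t^d\,K_ty .
\]
Its restriction to $\cS_d$ is the residue of the same function at $h=t$, and is zero if $e>d$.
\end{lemma}
\begin{proof}
We may take $y=h^le^{a\theta}$.
On $\Pic^d(X)\times\Pic^e(X)$, let $\theta$ and $\theta_e$ be the two theta classes.
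The pullbacks of the theta class under the sum and difference maps have the form $\theta_\pm=\theta+\theta_e\pm\mu$.
Since $\int_{\Pic^e}e^{A\theta_+}=A^g$, homogeneity gives
\[
\int_{\Pic^e(X)}e^{A\theta_e+B\mu}=A^ge^{-B^2\theta/A}.
\]
By Grothendieck--Riemann--Roch, the Chern classes in the definition of $J_e$ satisfy, over $\cS_d$,
\[
\sum_jc_j\,h^{2g-2+2e-j}=(h-t)^{g-1+e-d}(h+t)^{g-1+e+d}\exp\Big(\frac{\theta_-}{h-t}+\frac{\theta_+}{h+t}\Big).
\]
Multiply by $h^le^{a\theta_e}$ and integrate, with $A=a+2h/\Delta_t$ and $B=-2t/\Delta_t$. The result is
\begin{equation}\label{eq: gauss}
h^l\Delta_t^{e-1}R_t^d\,\langle 2h+a\Delta_t,\;4+2ha\rangle=\Delta_t^{e-1}R_t^d\,K_ty .
\end{equation}
Its only possible finite pole is $h=t$, and there is none if $e>d$.

The expression \eqref{eq: gauss} has the form of Lemma \ref{lm: int}, with $w=\operatorname{artanh}(t/h)$ and $b(0)=2/h$.
So its coefficients lie in $\Q[\alpha,\beta,\gamma]$.
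By Grothendieck--Riemann--Roch again, $J_e(y)$ is a polynomial in the K\"unneth components of $c_2(\cE)$, so it is determined by these restrictions.
\end{proof}

Now fix $i$ and set
\[
Y_e=-\sum_{\nu\geq1}\Res_{z=h}\,4z^2\,\Delta_z^{-e-1}R_z^{-\nu}\,K_z^{-1}(2\theta+2\nu z)^i\,dz .
\]
Only the terms with $\nu\leq e$ have a pole.
The result is a Laurent polynomial in $h$, homogeneous of degree $i-\kappa_e$ in $(h,\theta)$.
Let $y_e$ be the part of $Y_e$ with nonnegative powers of $h$. It is zero when $\kappa_e>i$.

\begin{lemma}\label{lm: sigma}
We have $\sigma_i=\alpha^i-\sum_{e\geq1}J_e(y_e)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm: red}, it suffices to show that the right side is small. We claim that
\begin{equation}\label{eq: inv}
\sum_{e=1}^d\Res_{h=t}\Delta_t^{e-1}R_t^d\,K_tY_e\,dh=(2\theta+2dt)^i .
\end{equation}
Fix $\nu\leq d$ and use
\[
\sum_{e=\nu}^d\Delta_t^{e-1}\Delta_z^{-e-1}=\frac{\Delta_t^{\nu-1}\Delta_z^{-\nu}-\Delta_t^d\Delta_z^{-d-1}}{t^2-z^2}.
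\]
The first term on the right contributes nothing, because $\Delta_z^{-\nu}R_z^{-\nu}$ is regular at $z=h$.
So the index $\nu$ contributes
\[
\Res_{h=t}\Res_{z=h}\frac{4z^2(h+t)^{2d}}{t^2-z^2}\,\Delta_z^{-d-1}R_z^{-\nu}\,K_tK_z^{-1}(2\theta+2\nu z)^i\,dz\,dh .
\]
For fixed $t\neq0$, the only poles near $h=z=t$ are $z=h$ and $z=t$, and the sum of these two residues is regular at $h=t$.
We may therefore replace $\Res_{z=h}$ by $-\Res_{z=t}$. The pole at $z=t$ is simple, and we obtain
\[
(2\theta+2\nu t)^i\,\Res_{h=t}R_t^{d-\nu}\,\frac{2t\,dh}{\Delta_t}.
\]
Since $2t/\Delta_t=-\partial_h\log R_t$, this residue is $1$ if $\nu=d$ and $0$ otherwise. This proves \eqref{eq: inv}.

By \eqref{eq: inv} and Lemma \ref{lm: J}, the class $\alpha^i-\sum_eJ_e(y_e)$ restricts on $\cS_d$ to a linear combination of the residues
\[
\Res_{h=t}\Delta_t^{e-1}R_t^d\,h^l\,K_t\theta^m\,dh,\qquad e\leq d,\quad l\leq-1 .
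\]
By \eqref{eq: gauss}, the coefficient of $\theta^{m'}$ in $K_t\theta^m$ is a form of degree $g+m-m'$ in $(h,t)$, divisible by $\Delta_t^{m-m'}$ when $m\geq m'$.
The corresponding residue is thus a multiple of $t^{\kappa_e+l+m-m'}$, and it vanishes unless $m-m'\leq d-e$.
In that case the exponent is at most $\kappa_e-1+d-e<\kappa_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: two}]
By Lemmas \ref{lm: J} and \ref{lm: sigma}, $\sigma_i$ is a linear combination of monomials $\alpha^a\beta^b\gamma^c$ with $a+2b+3c=i$, whose coefficients are rational and depend only on $g$ and $i$.
By \eqref{eq: scale}, $V^*$ multiplies such a monomial by $p^{i-2b-2c}$.
Theorem \ref{thm: red} and Lemma \ref{lm: int} now give polynomiality, the parity, and the value of $\delta_0=I(\alpha^D)$.
The degree is exactly $i$ by Theorem \ref{thm: all}.

To obtain \eqref{eq: main}, sum over $i$ with weights $s^i/i!$, keeping the notation $Y_e,y_e$.
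We must show that
\begin{equation}\label{eq: goal}
[r^{D-i}s^i]\sum_{e\geq1}I\big(e^{r\alpha}\,V^*J_e(y_e)\big)=(-2)^{2-g}\,[r^{D-i}s^iv^0u^{-1}]\,\Phi .
\end{equation}
Put $\Delta=h^2-t^2$, $\Delta'=h'^2-t'^2$ and $G=\sum_{\nu\geq1}e^{2\nu st'}\big(\frac{h'-t'}{h'+t'}\big)^\nu$. Then
\begin{align*}
Y_e(h')&=-\Res_{t'=h'}(2t')^{2-2g}\Delta'^{-e-1}\,G\,\big\langle2(h'-s\Delta'),\,4(sh'-1)\big\rangle\,dt',\\
y_e(h)&=[h'^{-1}]\,Y_e(h')\sum_{l\geq0}h^lh'^{-l-1}.
\end{align*}
By Lemmas \ref{lm: int} and \ref{lm: J}, with $w=p\operatorname{artanh}(t/h)+rt$,
\begin{multline*}
I\big(e^{r\alpha}V^*J_e(h^l\langle A,B\rangle)\big)\\
=\frac{(-1)^g}{2}[h^{-1}]\Res_{t=0}h^l\Delta^{e-1}\big(4(p+rh)A+2(ph+r\Delta)B\big)^g\frac{\coth w}{(2t)^{2g-2}}\,dt .
\end{multline*}
Combining these formulas, we get
\[
I\big(e^{r\alpha}V^*J_e(y_e)\big)=(-2)^{3-g}\,[h^{-1}h'^{-1}]\Res_{t=0}\Res_{t'=h'}\Delta^{e-1}\Delta'^{-e-1}\,\Psi\,dt'\,dt,
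\]
where
\[
\Psi=\big((p+rh)(h'-s\Delta')-(ph+r\Delta)(1-sh')\big)^g\,\frac{G\coth w}{(tt')^{2g-2}}\sum_{l\geq0}\frac{h^l}{h'^{\,l+1}} .
\]
Note that $\Psi$ becomes $\Phi$ at $(h,t,h',t')=(\cosh u,\sinh u,v_+,v_-)$.

If $r$ and $s$ have degree $-1$, then $\Psi$ is homogeneous of degree $-D$.
So $[r^{D-i}s^i]\Psi$ is a sum of products $A(h,t)B(h',t')$, where $A$ and $B$ are homogeneous of degrees $-m$ and $m$, and $B$ vanishes at $t'=h'$.
Such a product contributes to the $e$-th term only if $m=2e$.
In that case, the substitutions $t/h=\tanh u$ and $t'/h'=(1-v^2)/(1+v^2)$ give
\begin{align*}
[h^{-1}]\Res_{t=0}\Delta^{e-1}A\,dt&=[u^{-1}]\,A(\cosh u,\sinh u),\\
[h'^{-1}]\Res_{t'=h'}\Delta'^{-e-1}B\,dt'&=-\tfrac12\,[v^0]\,B(v_+,v_-).
\end{align*}
If $m$ is odd, then $B(v_+,v_-)$ is odd in $v$. If $m\leq0$, then $B(v_+,v_-)=O(v^{2-m})$.
In both cases the constant term is zero.
Summing over $e\geq1$ therefore gives \eqref{eq: goal}.
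\end{proof}

\section{Polynomiality in every rank}\label{sec: all}

We prove three facts over $\mathbb C$ in \S\ref{subsec: conn}, and carry them to large characteristic in \S\ref{subsec: spread}.

\subsection{Parabolic connections}\label{subsec: conn}\;

Let $(X,x)$ be a pointed complex curve of genus $g$.
We consider $\mathrm{SL}_n$-bundles $E$ with a full flag in $E_x$.
Fix generic weights so small that a subbundle of negative degree never destabilizes and one of positive degree always does.
For a subbundle of degree $0$, the condition depends only on its position relative to the flag.

The moduli space $N$ of stable parabolic bundles is smooth, projective and irreducible, of dimension $m=D+\binom n2$ \cite{MS}.
It maps to $M$, and the open set $N^\circ$ where $E$ is stable is a flag bundle over the stable locus.

Let $\cC$ be the moduli space of stable parabolic connections: we add an $\mathrm{SL}_n$-connection $\nabla:E\to E\otimes\omega_X(x)$ whose residue is strictly triangular for the flag, and test stability on $\nabla$-invariant subbundles.
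It is smooth and quasi-projective of dimension $2m$ \cite{Ina}.
The open set $\cC^\circ$ where $E$ is stable is a torsor under the cotangent bundle of $N^\circ$.
Write $\cC_y\cong\mathbb A^m$ for its fiber over $y\in N^\circ$.

Choose a symplectic basis $e_j$ of $H^1(X)$, and write
\[
\operatorname{ch}_r(\cE)=a_r+\sum_jb_{rj}\,e_j+f_r\,[x].
\]
The classes $a_r,b_{rj},f_r$, together with the Chern classes $\xi_1,\ldots,\xi_n$ of the graded pieces of the flag, are the \textit{tautological classes} of $\cC$ or $N$.
The group $\Pic(X)[n]$ acts on both spaces by tensor product and fixes these classes.

\begin{lemma}\label{lm: gen}
The tautological classes generate the $\Pic(X)[n]$-invariant part of $H^*(\cC)$.
\end{lemma}
\begin{proof}
Lee--Lee \cite[\S1.1]{LL}, following Markman, prove that the cohomology of the moduli space of stable strongly parabolic $\mathrm{GL}_n$-Higgs bundles with full flag is generated by the K\"unneth components of the Chern classes of a universal bundle and by the flag classes.
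(A Hecke modification at $x$ makes the degree prime to $n$.)
That space is the quotient by $\Pic(X)[n]$ of the product of the $\mathrm{SL}_n$-space with $T^*\Pic^0(X)$.
So the lemma holds for Higgs bundles.

The Higgs space and $\cC$ are the fibers over $0$ and $1$ of the quasi-projective moduli space of stable parabolic $\lambda$-connections with strictly triangular residue \cite{Alf}.
This space is smooth over $\mathbb A^1$, because the obstruction space is dual to the space of traceless endomorphisms.
For the scaling action, the fixed locus is the proper fixed locus of the Higgs space.
Limits at $0$ exist by Langton's algorithm; see \cite[\S10]{Sim1} and, for parabolic bundles, \cite[\S3]{Roy}.
The choice of residue eigenvalues plays no role here, as the modifications preserve it.
For such a family, the cohomology of the total space restricts isomorphically to that of each fiber \cite[\S1.3]{HRV}.
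These isomorphisms respect the tautological classes and the group action.
\end{proof}

\begin{lemma}\label{lm: form}
The class $\Theta\in H^2(\cC,\mathbb C)$ is represented by a closed $C^\infty$ form $\varpi$ whose restriction to each $\cC_y$ is zero.
\end{lemma}
\begin{proof}
Let $U$ be a small closed disc around $x$, with coordinate $z$.
As the residue $\rho$ is nilpotent, there is a unique holomorphic identification of $\cE$ near $U\times\cC$ with the pullback of $\cE_x$ which is the identity at $x$ and in which $\nabla=d+\rho\,dz/z$.
Multiply $\rho\,dz/z$ by a cutoff function equal to $0$ near $x$ and to $1$ near $\partial U$.
Extend the resulting connection along $X$ to a $C^\infty$ connection on $X\times\cC$, given over $U$ in the directions of $\cC$ by a flag-preserving connection on $\cE_x$.
If $\Omega$ is its curvature, a constant multiple $\varpi$ of $\int_X\tr\Omega^2$ represents $\Theta=\pi_*c_2(\cE)$.

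Over $U$, the matrix $\Omega$ is triangular with diagonal entries pulled back from $\cC$, so $U$ contributes nothing.
Outside $U$, the connection is flat along $X$.
Thus $\varpi(v_1,v_2)$ is a constant multiple of $\int_{X\setminus U}\tr(\iota_{v_1}\Omega\wedge\iota_{v_2}\Omega)$.

Suppose that $v_1,v_2$ are tangent to $\cC_y$, along which the parabolic bundle $E$ is constant.
Then $\iota_{v_j}\Omega=\varphi_j-\nabla A_j$ on $X\setminus U$.
Here $\varphi_j$ is the variation of $\nabla$, a logarithmic $1$-form with strictly triangular residue.
The endomorphism $A_j$ of $E$ is the connection matrix in the direction $v_j$; it is holomorphic on $U$ and preserves the flag at $x$.
Since $\varphi_1\wedge\varphi_2=0$ and $\nabla\varphi_j=0$, the integrand is the differential of
\[
\tr\big(A_2\varphi_1-A_1\varphi_2+A_1\nabla A_2\big).
\]
By Stokes' theorem, the integral is a multiple of the residue of this form at $x$.
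That residue is the trace of a strictly triangular matrix, hence zero.
\end{proof}

\begin{lemma}\label{lm: closed}
Each $\cC_y$ is closed in $\cC$.
\end{lemma}
\begin{proof}
Let $Y$ be a resolution of the closure which is an isomorphism over $\cC_y$, and let $E$ be the bundle underlying $y$.
By Faltings \cite{Fal}, there is a bundle $E_1$ with $H^*(E\otimes E_1)=0$.
It defines a section of a positive power of $\Theta$ which is nowhere zero on $\cC_y$ and vanishes at all unstable bundles.

A point of the closure with semistable underlying bundle has the same image in $M$ as $E$.
It therefore lies in $\cC^\circ$, and hence in $\cC_y$.
So the divisor of our section on $Y$ has support exactly $Y\setminus\cC_y$.
Its class in $H^2(Y,\mathbb C)$ is zero by Lemma \ref{lm: form}.
But $H^1(\cC_y)=0$, so the classes of its components are linearly independent by the Gysin sequence.
Hence the divisor is empty.
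\end{proof}

\subsection{Reduction modulo $p$}\label{subsec: spread}\;

Let $S$ be as in Theorem \ref{thm: all}.
We may replace $S$ by any integral scheme of finite type dominating it, since the image contains a dense open set.
So we assume that $S$ is regular and affine, that $n\ell$ is invertible on it, and that the family has a section $x$.

The moduli problems of \S\ref{subsec: conn} make sense over $S$.
They are of finite type, because consecutive Harder--Narasimhan slopes of the bundle underlying a stable connection differ by at most $2g-1$.
After shrinking $S$, the space $N$ is smooth and projective over $S$ with irreducible geometric fibers, and $\cC$ is the complement of a relative normal crossing divisor in a smooth projective $S$-scheme.
The cohomology groups of the fibers then form local systems on $S$.

Over the generic point of $S$, apply flattening \cite{RG} and resolution of singularities.
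We get a birational morphism $\tN\to N$, with $\tN$ smooth and projective, such that the closure
\[
Z\subset\cC\times\tN
\]
of the graph of $\cC^\circ\dashrightarrow\tN$ is flat over $\tN$.
By Lemma \ref{lm: closed}, there is a dense open $O\subset\tN$, mapping isomorphically to an open subset of $N^\circ$, over which $Z$ is exactly the graph of $\cC^\circ|_O\to O$.
We may take $O$ to be the nonvanishing locus of a section of an ample line bundle.
After replacing $S$ again, all of this holds over $S$, the geometric fibers of $\tN$ are irreducible, and $O$ is dense in each of them.

\begin{lemma}\label{lm: curves}
After finitely many primes are inverted on $S$, the class $\Theta$ of $\cC$ has degree zero on every complete curve in every geometric fiber $Z_y$ of $Z\to\tN$.
\end{lemma}
\begin{proof}
First let $y$ be a complex point of $\tN$, over $s\in S(\mathbb C)$.
Choose a smooth pointed curve $(B,0)\to(\tN_s,y)$ sending $B\setminus0$ into $O$.
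By flatness, $Z_B$ is a variety, and its fibers over $B\setminus0$ are spaces $\cC_{y'}$.
By semistable reduction \cite{KKMS}, after a finite base change $Z_B$ has a resolution, unchanged over $B\setminus 0$, whose special fiber is reduced with smooth components.
The pullback of $\varpi$ vanishes on the other fibers.
The map to the base is a submersion at the general point of each special component, so by continuity $\varpi$ vanishes on these components too.
Their disjoint union is a smooth scheme $Y$ with a proper surjection $Y\to Z_y$, such that $\Theta=0$ in $H^2(Y)$.

Now let $T\subset\tN$ be an integral closed subscheme.
If $T$ lies over a single prime, we invert that prime.
Otherwise, embed the function field of $T$ in $\mathbb C$ and apply the previous paragraph.
The map $Y\to Z_y$ spreads out to a proper surjection over an integral scheme $T_1$ of finite type dominating $T$.
We may assume that $Y$ is smooth over $T_1$ and has a relative normal crossing compactification.
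Then $\Theta$ is a section of the local system formed by the groups $H^2$ of the fibers of $Y$.
It vanishes at the generic point, hence everywhere.

Every complete curve in a fiber of $Z_{T_1}$ is dominated by a complete curve in a fiber of $Y$, and so has degree zero.
This proves the assertion over a dense open subset of $T$.
We conclude by noetherian induction.
\end{proof}

Let $\eta$ be a homogeneous polynomial in the $\xi_j$ which has degree $1$ on the flag variety, and put
\[
\tau_i=\mathrm{pr}_{\cC*}\big([Z]\cdot\mathrm{pr}_{\tN}^*(\Theta^i\eta)\big).
\]
As $Z$ is flat over $S$, these classes form sections of the local system $H^*(\cC_s)$.
At the generic point they can be computed from the closure of the graph in $\cC\times N$, so they are invariant under $\Pic(X)[n]$.

From now on, $X$ is the fiber at a geometric point $s$ of characteristic $p$, and $N'$ is the parabolic moduli space of $X'$.
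The fibers of $E$ at $F(x)$ and of $F^*E$ at $x$ are the same, so we can define
\[
\iota:N'\to\cC_s,\qquad (E,\text{flag})\mapsto(F^*E,\text{flag},\nabla^{\mathrm{can}}).
\]
This is a morphism: by Cartier descent, the invariant subbundles of $F^*E$ are the pullbacks of subbundles of $E$, and pullback preserves the sign of the degree.
As in \eqref{eq: scale}, we have $\iota^*\Theta=p\Theta'$.

\begin{lemma}\label{lm: noexcess}
We have $\delta_i=\int_{N'}\Theta'^{\,D-i}\,\iota^*\tau_i$.
\end{lemma}
\begin{proof}
Let $W\subset N'\times\tN_s$ be the preimage of $Z_s$, and let $\overline W$ be its image in $M'\times\tN_s$.
By Lemma \ref{lm: curves}, $\Theta'$ has degree zero on every curve in a fiber of $W\to\tN_s$.
These curves are contracted in $M'$, so $\overline W\to\tN_s$ is finite.

Over $O_s$, the scheme $W$ is the graph of $(E,\text{flag})\mapsto(F^*E,\text{flag})$.
It is nonempty since $V$ is dominant. Let $\widetilde\Gamma$ be its closure.
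The refined pullback of $[Z_s]$ is $[\widetilde\Gamma]$ plus an $m$-cycle on $W$ lying over $\tN_s\setminus O_s$.
The part of $\overline W$ over $\tN_s\setminus O_s$ has dimension less than $m$, so this extra cycle pushes forward to zero in $M'\times\tN_s$.
Therefore
\[
\int_{N'}\Theta'^{\,D-i}\,\iota^*\tau_i=\int_{\widetilde\Gamma}\Theta'^{\,D-i}\,\Theta^i\,\eta .
\]
The generic fiber of $\widetilde\Gamma\to\Gamma$ maps birationally onto a flag fiber of $N_s\to M$, where $\eta$ has degree $1$.
So the right side is $\delta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all}]
By Lemma \ref{lm: gen}, at a complex point over the generic point of $S$, the class $\tau_i$ is a polynomial $\Pi_i$ in the tautological classes.
Transporting the basis $e_j$ along a specialization, we see that $\tau_i$ is given by the same $\Pi_i$ at every $s$.

Define a basis of $H^1(X')$ by $F^*e_j'=\sqrt p\,e_j$.
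It is symplectic because $F$ has degree $p$.
For the corresponding tautological classes of $N'$,
\[
\iota^*a_r=a_r',\qquad\iota^*b_{rj}=\sqrt p\,b_{rj}',\qquad\iota^*f_r=pf_r',\qquad\iota^*\xi_j=\xi_j' .
\]
Each monomial of $\Pi_i$ contains an even number of the odd classes $b_{rj}$, so it is multiplied by a fixed nonnegative integral power of $p$.

The integral over $N'$ of a monomial in the tautological classes does not depend on $s$ or on the symplectic basis.
Indeed, $X'$ is again a geometric fiber of the family, so the integral can be computed on the complex fiber.
There it is invariant under the mapping class group, whose image $\mathrm{Sp}_{2g}(\mathbb Z)$ is Zariski dense in the symplectic group.
Since $\Theta'=-f_2'$, Lemma \ref{lm: noexcess} gives $\delta_i=P_i(p)$ for a polynomial $P_i$ independent of $s$.
It takes rational values at infinitely many primes, so $P_i\in\Q[T]$.

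It remains to find the degree of $P_i$.
The unstable locus in the stack of $\mathrm{SL}_n$-bundles has codimension at least 2, so sections of powers of $\Theta$ extend across it.
Thus, for a suitable $c>0$, the composite of $V$ with the embedding by $|c\Theta|$ is given by sections of $cp\Theta'$.
Hence $p\Theta'-\Theta$ is $\Q$-effective on $\Gamma$.
As $\Theta'$ and $\Theta$ are nef, we get $\delta_{i+1}\leq p\delta_i$, and so
\begin{equation}\label{eq: sandwich}
p^{i-D}\delta_D\leq\delta_i\leq p^i\delta_0 .
\end{equation}

On $Z|_O$, the pullbacks of $\Theta$ from $\cC$ and from $\tN$ are isomorphic.
Multiply this isomorphism by a high power of the section defining $O$, so that it extends to $Z$.
Restricting to $\widetilde\Gamma$, we obtain an ample line bundle $A$ on $\tN$, independent of $s$, such that $A-p\Theta'$ is $\Q$-effective on $\widetilde\Gamma$.
By nefness again,
\[
\deg(V)\int_{\tN_s}A^m=\int_{\widetilde\Gamma}A^m\;\geq\; p^D\int_{\widetilde\Gamma}\Theta'^{\,D}A^{m-D}\;\geq\; p^D\delta_0 .
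\]
The last inequality holds because the generic fiber of $\widetilde\Gamma\to M'$ maps birationally to its image in $\tN_s$.
So $\delta_D/p^D$ is bounded below by a positive constant, and \eqref{eq: sandwich} gives $\deg P_i=i$.

For the last assertion of the theorem, take for $S$ the Hilbert scheme of smooth tricanonical curves of genus $g$.
It is smooth over $\mathbb Z$ with geometrically irreducible fibers, and $S^\circ$ meets all but finitely many of them.
This gives the statement for general curves.
The statement for all curves follows by noetherian induction on $S\setminus S^\circ$.
\end{proof}

\end{document}
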